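\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\us}{{\underline{s}}}
\newcommand{\ur}{{\underline{r}}}
\newcommand{\ut}{{\underline{t}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}

\title{A short proof of the double leaves theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Libedinsky's theorem that double leaves
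form a basis of the morphisms between two Bott--Samelson bimodules. It uses
no Hom formula, Hecke algebra, support filtration or duality, and it does not
use the grading. We also deduce Libedinsky's two criteria concerning
Lusztig's conjecture.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lusztig's conjecture and Soergel bimodules}
Lusztig's conjecture predicts the simple characters of a reductive group in
characteristic $p>h$, where $h$ is the Coxeter number. Soergel \cite{So1} and
Fiebig \cite{Fi} related it to the way in which the Bott--Samelson bimodules
\[
B_\us=R\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\cdots\otimes_{R^{s_n}}R(n)
\]
decompose. Here $R$ is the ring of polynomial functions on a representation
$V$ of a Coxeter group $W$, and $\us=(s_1,\dots,s_n)$ is a sequence of simple
reflections. To decompose these bimodules one first has to answer a more basic
question.

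\smallskip
\textbf{Q}: \emph{What are the morphisms from $B_\us$ to $B_\ur$?}

\subsection{Double leaves}
Fix a reduced expression for each $x\in W$, and let $M_x$ be its
Bott--Samelson bimodule. Libedinsky \cite{Li1,Li2} attached to $\us$ a binary
tree. Each of its leaves $l$ is a morphism $B_\us\to M_{w(l)}$ for some
$w(l)\in W$, and has an adjoint $l^a:M_{w(l)}\to B_\us$. Write $\LL_\us$ for
the set of leaves. The main theorem of \cite{Li2} answers \textbf{Q}.

\begin{mainthm}\label{A}
The morphisms $l'^a\circ l$, with $l\in\LL_\us$, $l'\in\LL_\ur$ and
$w(l)=w(l')$, form a basis of the left $R$-module $\Hom(B_\us,B_\ur)$.
\end{mainthm}

We prove this for every Coxeter system, for all sequences, and for all choices
made in building the trees. The coefficients may lie in any integral domain.
Once the leaves are defined, it is enough that $V$ be faithful.
Theorem~\ref{main} gives the exact hypothesis, which covers the
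representations used in \cite{Li2}.

\subsection{Earlier approaches}
In the proofs known to us, most of the work goes into showing that the double
leaves span.

Libedinsky proves linear independence by a unitriangularity formula. He then
compares graded ranks, using a computation in the Hecke algebra and Soergel's
Hom formula \cite{So2}. The Hom formula rests on the theory of standard
filtrations for reflection faithful representations. The singular version of
the theorem \cite{EKLP} also relies on a Hom formula.

Elias and Williamson \cite{EW2} prove independence by localization. They prove
spanning in their diagrammatic category by a long induction on diagrams, and
they use the Hom formula to pass to bimodules.

The closest work is that of Abe \cite{Ab}, who dispenses with Soergel's
results and with reflection faithfulness. He develops the theory anew, using
filtrations by support, a duality functor, and graded ranks computed in the
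Hecke algebra.

Recently Sandvik \cite{Sa}, taking the theorem as known, computed expansions
in double leaves from a triangular matrix over the fraction field of $R$.

\subsection{The present approach}
Let $\one=1\otimes\cdots\otimes1$, and let $N$ be the number of double leaves.
The elements $l'^a(\one)$ form a basis of $B_\ur$. We evaluate a morphism on
certain monomials of $B_\us$ and read off $N$ coordinates in this basis. On the
double leaves, these coordinates form a triangular matrix with $1$ on the
diagonal. So the double leaves are a basis of a \emph{direct summand} of
$\Hom(B_\us,B_\ur)$. This module is torsion free and of rank at most $N$, so
the complement is zero.

The statements of our three lemmas are known. Lemma~\ref{basis} appears in
Patimo \cite[Appendix A]{Pa1}, where it is deduced from Theorem~\ref{A}, and in
a filtered form in \cite{Ab}. Lemma~\ref{eval} is due to Libedinsky
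\cite{Li1,Li2}. Lemma~\ref{rank} is the usual localization of Soergel
bimodules. We prove all three from the definitions. Our contribution is to
observe that the first follows by a direct induction, and that the three
together already imply the theorem.

\subsection{Counterexamples and bad primes}
For completeness we also derive the two applications given in \cite{Li2}. As
there, we quote Soergel's conjecture in characteristic zero and the theorems
of Soergel and Fiebig that link bimodules to algebraic groups.

A \emph{leaf from $x$ to $y$} is a leaf $M_x\to M_y$. If $l$ is such a leaf
over $\QQ$, of degree zero, define $\lambda(l)$ by
$l\,l^a(\one)=\lambda(l)\one$.

\begin{mainthm}\label{B}
Let $W$ be a Weyl group, and suppose that $l$ is the only leaf of degree zero
from $x$ to $y$. If $\lambda(l)$ is nonzero and has a prime divisor $p>h$,
then Lusztig's conjecture fails in characteristic $p$ for groups with Weyl
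group $W$.
\end{mainthm}

In \cite{Li2} this is stated for the largest prime divisor $F(l)$ of
$\lambda(l)$. Williamson \cite{Wi} found the criterion independently and used
it to disprove Lusztig's conjecture.

The last theorem involves the determinant $d(x,y)$ attached to a set $L_{x,y}$
of degree zero leaves from $x$ to $y$, and a finite set $W^\circ\subseteq W$.
Both are defined in Section~\ref{apps}.

\begin{mainthm}\label{C}
Let $p>h$, and let $W$ be an affine Weyl group (resp.\ a Weyl group).
Lusztig's conjecture (resp.\ its part around the Steinberg weight) holds in
characteristic $p$ if (resp.\ if and only if) the sets $L_{x,y}$ can be chosen
so that $p$ divides no $d(x,y)$ with $y<x\in W^\circ$.
\end{mainthm}

There is some freedom in the sets $L_{x,y}$. The ``if'' part holds for every
choice. We prove the ``only if'' part with the choice allowed to depend on
$p$. To get a criterion free of this choice, replace $d(x,y)$ by the greatest
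common divisor of its numerators over all choices of $L_{x,y}$.

\subsection{Structure of the paper}
Section~\ref{prel} fixes notation and Section~\ref{leaves} defines the leaves.
Section~\ref{apps} deduces Theorems \ref{B} and \ref{C} from Theorem~\ref{A}.
The proof of Theorem~\ref{A} is in Section~\ref{proof}, which can be read
directly after Section~\ref{leaves}.

\section{Preliminaries}\label{prel}

\subsection{Representations}\label{reps}
Let $(W,\mathcal S)$ be a Coxeter system, $k$ an integral domain, and $V$ a
representation of $W$ that is free of finite rank over $k$. Let $R$ be the
symmetric algebra of $V^*$, with $V^*$ in degree $2$. We assume that each
$s\in\mathcal S$ acts on $V^*$ as a reflection
$\xi\mapsto\xi-\langle\xi,\alpha_s^\vee\rangle\alpha_s$, with $\alpha_s\ne0$,
and that $\langle\delta_s,\alpha_s^\vee\rangle=1$ for some $\delta_s\in V^*$.
The Demazure operator $\partial_s(q)=(q-s(q))/\alpha_s$ is then an
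$R^s$-linear map $R\to R^s$, and
\[
\partial_s(1)=0,\qquad \partial_s(\delta_s)=1,\qquad
R=R^s\oplus R^s\delta_s .
\]
In \cite{Li2}, $k$ is a field of characteristic different from $2$, and
$\delta_s=\alpha_s/2$ is called $x_s$.

For a sequence $\us$ in $\mathcal S$, let $W(\us)$ be the set of products of
its subsequences. We say that $V$ \emph{separates} $\us$ and $\ur$ if elements
$x\in W(\us)$ and $y\in W(\ur)$ act identically on $V$ only when $x=y$.

A faithful representation separates any two sequences. This covers reflection
faithful representations and the geometric representation. In \cite{Li2} one
also meets \emph{$W'$-reflection} representations, where $W'$ is a lower set
for the Bruhat order. Their definition forbids three distinct $x,y,z\in W'$
such that the graphs of $x$ and $z$ meet the graph of $y$ in the same
hyperplane. If two distinct elements $x,z\in W'$ acted identically, say with
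$x\ne1$, then $y=xs<x$ would give such a triple. So these representations
separate $\us$ and $\ur$ whenever $W(\us),W(\ur)\subseteq W'$.

\subsection{Bott--Samelson bimodules}
Put $B_s=R\otimes_{R^s}R(1)$, where $M(d)_i=M_{i+d}$. We write tensor products
over $R$ by juxtaposition, so that $B_\us=B_{s_1}\cdots B_{s_n}$. The empty
sequence gives $R$. The symbol $\Hom$ denotes bimodule morphisms of all
degrees. For any bimodule $M$ we have, up to a shift,
\begin{equation}\label{split}
MB_s=M\otimes_{R^s}R=(M\otimes1)\oplus(M\otimes\delta_s),
\end{equation}
and both summands are copies of $M$ as left $R$-modules. In particular $B_\us$
is a free left $R$-module. Its lowest degree part is spanned by
$\one=1\otimes\cdots\otimes1$.

\section{Double leaves}\label{leaves}

\subsection{The basic morphisms}
For $s\in\mathcal S$ we have two morphisms and their adjoints:
\begin{align*}
m_s&:B_s\to R, & a\otimes b&\mapsto ab,\\
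m_s^a&:R\to B_s, & 1&\mapsto 1\otimes\delta_s-s(\delta_s)\otimes1,\\
j_s&:B_sB_s\to B_s, & a\otimes q\otimes b&\mapsto a\,\partial_s(q)\otimes b,\\
j_s^a&:B_s\to B_sB_s, & a\otimes b&\mapsto a\otimes1\otimes b.
\end{align*}
The first two have degree $1$, and the last two have degree $-1$.

The definition of the leaves also presupposes, for $s\neq r$ with $sr$ of
finite order $m$, a morphism of degree zero
\[
f_{sr}:B_sB_rB_s\cdots\to B_rB_sB_r\cdots\quad(m\text{ factors on each side}),
\qquad f_{sr}(\one)=\one.
\]
We fix such morphisms and put $f_{sr}^a=f_{rs}$. For their existence, which is
a question about dihedral groups, see \cite{Li1} or \cite[Lemma 3.3]{Ab}.

The adjoint of a given composite of basic morphisms, tensored with identities,
is obtained by reversing the order and replacing each basic morphism by its
adjoint. A \emph{braid morphism} is a composite, possibly empty, of morphisms
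$\id\otimes f_{sr}\otimes\id$. Braid morphisms and their adjoints send $\one$
to $\one$. The proof of Theorem~\ref{A} uses nothing else about them.

\subsection{The tree}\label{tree}
Let $\us=(s_1,\dots,s_n)$. A node of depth $i$ in the tree of $\us$ carries a
morphism $l:B_{s_1}\cdots B_{s_i}\to B_\ut$, where $\ut$ is a reduced
expression of an element $w(l)$. The root carries $\id_R$.

Let $l$ have depth $i<n$, and put $x=w(l)$ and $s=s_{i+1}$. We define
$\psi:B_\ut B_s\to B_{\ut'}B_s$ as follows.
\begin{itemize}
\item[(U)] If $xs>x$, put $\ut'=\ut$ and $\psi=\id$.
\item[(D)] If $xs<x$, choose a reduced expression $\ut'$ of $xs$ and a braid
morphism $\Phi:B_\ut\to B_{\ut'}B_s$. Put
$\psi=(\id\otimes j_s)\circ(\Phi\otimes\id)$.
\end{itemize}
The two children of $l$ are
\begin{equation}\label{children}
l_+=\psi\circ(l\otimes\id)\qquad\text{and}\qquad
l_-=(\id\otimes m_s)\circ\psi\circ(l\otimes\id),
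\end{equation}
each followed by an arbitrary braid morphism. In both cases
\begin{equation}\label{targets}
\{w(l_+),w(l_-)\}=\{x,xs\}.
\end{equation}

The set $\LL_\us$ of \emph{leaves} consists of the nodes of depth $n$. The last
braid morphisms are chosen so that each leaf $l$ has target $M_{w(l)}$. The
tree of \cite{Li2} is the case in which the braid morphisms following
\eqref{children} are identities at all earlier depths.

\subsection{The basis theorem}
Let $\us$ and $\ur$ be any two sequences, and put
\[
I=\{(l,l')\in\LL_\us\times\LL_\ur\mid w(l)=w(l')\}.
\]
The \emph{double leaves} are the morphisms $l'^a\circ l$ with $(l,l')\in I$.
Here is the precise form of Theorem~\ref{A}.

\begin{thm}\label{main}
If $V$ separates $\us$ and $\ur$, then $(l'^a\circ l)_{(l,l')\in I}$ is a basis
of the left $R$-module $\Hom(B_\us,B_\ur)$.
\end{thm}

\section{Applications to Lusztig's conjecture}\label{apps}

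\subsection{Setting and quoted results}
In this section $W$ is the Weyl group or the affine Weyl group of a reductive
group in characteristic $p>h$. In the first case $W^\circ=W$. In the second,
$W^\circ$ is Fiebig's set of elements below the longest antidominant restricted
element. Let $V$ be the usual integral realization of the Cartan matrix, with
scalars extended to $\Zp$, $\QQ$ or $\Fp$, and let $\delta_s=\alpha_s/2$.

The morphisms $f_{sr}$ exist over $\Zp$ as soon as the coroots of any two
distinct reflections of $\langle s,r\rangle$ are independent modulo $p$
\cite[Lemma 3.3]{Ab}. This holds for $p>h$. So the leaves over $\QQ$ and over
$\Fp$ come from the same leaves over $\Zp$. In the affine case $V$ is not
faithful over $\Fp$. There we take morphisms in Abe's sense, for which
Theorem~\ref{main} holds by Remark~\ref{abe}.

Let $(C'_x)$ be the Kazhdan--Lusztig basis of the Hecke algebra. We quote three
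results. None of them is used in Section~\ref{proof}.
\begin{itemize}
\item[(a)] Over $\QQ$ and over $\Fp$, Soergel bimodules have the Krull--Schmidt
property. The indecomposable summand $B_x$ of $M_x$ that contains $\one$ occurs
once, and the other summands are shifts of $B_y$ with $y<x$. The $B_x(d)$ are
pairwise non-isomorphic. There is an additive character with $\ch R=1$,
$\ch M(1)=v\ch M$ and $\ch(MB_s)=(\ch M)C'_s$. See \cite{So2,Ab}, or the
summary in \cite{Pa2}.
\item[(b)] Over $\QQ$ we have $\ch B_x=C'_x$. The space of degree zero
morphisms $B_x\to B_y$ is $\QQ$ if $x=y$, and is zero otherwise \cite{EW1}.
\item[(c)] Call \emph{Soergel's $p$-conjecture} the statement that
$\ch B_x=C'_x$ over $\Fp$ for all $x\in W^\circ$. For a Weyl group, it is
equivalent to the part of Lusztig's conjecture around the Steinberg weight
(\cite{So1}; see also \cite{Wi}). For an affine Weyl group, it implies
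Lusztig's conjecture (\cite{Fi}; see \cite{FW,RW,Ab} for the passage between
sheaves and bimodules).
\end{itemize}

\subsection{Multiplicities}
For a degree zero endomorphism $f$ of $M_y$, define $\chi(f)\in k$ by
$f(\one)=\chi(f)\one$. The next lemma is the usual description of
multiplicities by intersection forms, as in \cite{JMW,Wi}.

\begin{lem}\label{mult}
Let $k$ be $\QQ$ or $\Fp$, and let $e$ be a degree zero idempotent endomorphism
of $M_x$. The multiplicity of $B_y(d)$ in $\im e$ is the rank of the matrix
$(\chi(l\,e\,l'^a))$, where $l$ and $l'$ run over the leaves from $x$ to $y$ of
degrees $d$ and $-d$ respectively.
\end{lem}

\begin{proof}
For a Soergel bimodule $N$, consider the pairing $(f,g)\mapsto\chi(fg)$, where
$f:N\to M_y$ has degree $d$ and $g:M_y\to N$ has degree $-d$. Its rank is
additive in $N$, and is $1$ for $N=B_y(d)$. Suppose that $N$ is indecomposable
and $\chi(fg)\ne0$. Then the endomorphism of $B_y$ induced by $fg$ is not
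nilpotent, so it is invertible, and $N\cong B_y(d)$. Hence the rank is always
the multiplicity of $B_y(d)$ in $N$. In particular the pairing is zero for
$N=M_z$ with $z<y$.

For $N=\im e$, we need the rank of $(f,g)\mapsto\chi(feg)$, with $f:M_x\to M_y$
and $g:M_y\to M_x$. Expand $f$ and $g$ in double leaves, with homogeneous
coefficients. Terms that pass through $M_z$ with $z<y$ contribute nothing. The
other terms are $c\,\iota^al$ and $c'\,l'^a\iota$, where $c,c'\in R$ and $\iota$
is the only leaf from $y$ to $y$, a braid morphism. Here $\deg l\le d$ and
$\deg l'\le-d$. Since $\one$ lies in the lowest degree of $M_y$, we have
$l\,e\,l'^a(\one)=0$ unless both are equalities. In that case $c,c'\in k$, and
the contribution is $cc'\chi(l\,e\,l'^a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Lemma~\ref{mult} with $e=\id$ and $d=0$. The matrix is $(\lambda(l))$. So
$B_y$ occurs in $M_x$ over $\QQ$, but not over $\Fp$. If Soergel's
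$p$-conjecture held, then by (a) and (b) both multiplicities would equal the
coefficient of $v^0C'_y$ in $\ch M_x$, which does not depend on the field. So
that conjecture fails, and (c) applies.
\end{proof}

\subsection{The favorite projector and the bad primes}
Choose the reduced expressions so that every prefix of a chosen expression is
chosen. For example, take the lexicographically first ones. For $x\ne1$ we then
have $M_x=M_{x'}B_s$, and
\[
C'_{x'}C'_s=C'_x+\sum_{y<x}\mu_yC'_y\qquad\text{with }\mu_y\in\mathbb N.
\]

Libedinsky's \emph{favorite projector} $\pi_x$ of $M_x$ onto $B_x$ is defined
over $\QQ$ by induction. Put $\pi_1=\id$ and $P=\pi_{x'}\otimes\id$. By (a) and
(b) we have $\im P\cong B_x\oplus\bigoplus_{y<x}B_y^{\oplus\mu_y}$, and the
algebra $\End^0(\im P)$ of degree zero endomorphisms is
$\QQ\times\prod_y\mathrm{Mat}_{\mu_y}(\QQ)$. Let $\pi_x$ be the unit of the
first factor, extended by zero on $\ker P$.

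Let $\Lambda_{x,y}$ be the matrix $(\chi(l\,P\,l'^a))$, indexed by the degree
zero leaves from $x$ to $y$. By Lemma~\ref{mult} it has rank $\mu_y$.

This matrix is symmetric. Indeed, over $\QQ$ the rule $f\mapsto f^a$ defines an
$R$-linear anti-involution on morphisms, compatible with tensor products: it is
the vertical flip of \cite{EW2}. It preserves $\chi$, because by
Theorem~\ref{main} a degree zero endomorphism of $M_y$ is a scalar multiple of
$\iota^a\iota$ plus terms that pass through $M_z$ with $z<y$. Moreover $\pi_x$
is the only primitive central idempotent of $\End^0(\im P)$ with $\chi=1$. So
$P^a=P$ and $\pi_x^a=\pi_x$ by induction, and the symmetry follows.

A symmetric matrix of rank $\mu$ over a field has a nonzero principal minor of
size $\mu$. Let $L_{x,y}$ be any set of $\mu_y$ leaves that indexes a nonzero
principal minor of $\Lambda_{x,y}$, and let $d(x,y)\in\QQ$ be this minor. An
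empty minor is $1$. We say that $p$ divides a rational number if it divides its
numerator.

\begin{proof}[Proof of Theorem~\ref{C}]
Call $x\in W^\circ$ \emph{good} if
\begin{itemize}
\item[(i)] $\ch B_x=C'_x$ over $\Fp$, and
\item[(ii)] $\pi_x$ is a $\Zp$-linear combination of composites of basic
morphisms, and its reduction modulo $p$ has image isomorphic to $B_x$.
\end{itemize}
The identity is good. Suppose that $x\neq1$ and that all $y<x$ are good. Then
$P$ and the $\Lambda_{x,y}$ are defined over $\Zp$, and the reduction of $P$ has
image $N\cong B_{x'}B_s$. Let $r_y$ be the rank of $\Lambda_{x,y}$ modulo $p$.
For $e=P$ and $d\neq0$, the matrices of Lemma~\ref{mult} vanish over $\QQ$, and
hence also modulo $p$. Therefore
\[
N\cong B_x\oplus\bigoplus_{y<x}B_y^{\oplus r_y},\qquad\text{and so}\qquad
\ch B_x=C'_x+\sum_{y<x}(\mu_y-r_y)C'_y\quad\text{over }\Fp.
\]
Thus (i) holds if and only if $r_y=\mu_y$ for all $y<x$. By symmetry, this
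happens if and only if the $L_{x,y}$ can be chosen so that $p$ divides no
$d(x,y)$.

We show that (ii) then holds too. Write $L_{x,y}=\{l_i\}$. The matrix
$(\chi(l_iPl_j^a))$ has an inverse $(\eta_{ij})$ over $\Zp$. By (b) we have
$\pi_yl_iPl_j^a\pi_y=\chi(l_iPl_j^a)\pi_y$. It follows that
\[
E_y=\sum_{i,j}\eta_{ij}\,P\,l_i^a\,\pi_y\,l_j\,P
\]
is an idempotent over $\Zp$, with image isomorphic to
$(\im\pi_y)^{\oplus\mu_y}$. Over $\QQ$ it is therefore the unit of the factor
$\mathrm{Mat}_{\mu_y}(\QQ)$. This gives Libedinsky's formula
$\pi_x=P-\sum_yE_y$. Reducing it modulo $p$ shows that the image of the
reduction of $\pi_x$ is a complement to $\bigoplus_yB_y^{\oplus\mu_y}$ in $N$.
By Krull--Schmidt, this image is isomorphic to $B_x$.

By induction along the Bruhat order, Soergel's $p$-conjecture holds if and only
if all the $L_{x,y}$ can be chosen as in the theorem. Now apply (c).
\end{proof}

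\section{Proof of the basis theorem}\label{proof}

We return to the setting of Sections \ref{prel} and \ref{leaves}. In the
inductions, $s$, $\ut$, $\ut'$, $\psi$ and $\Phi$ are as in
Section~\ref{tree}.

\subsection{A basis of the target}

\begin{lem}\label{basis}
For any sequence $\us$, the elements $l^a(\one)$ with $l\in\LL_\us$ form a basis
of the left $R$-module $B_\us$.
\end{lem}

\begin{proof}
We show by induction on $i$ that the $l^a(\one)$, for $l$ of depth $i$, form a
basis of $M=B_{s_1}\cdots B_{s_i}$. This is clear for $i=0$. Let $l$ have depth
$i<n$. For $c\in B_{\ut'}$ and $q\in R$ we have
\[
(l^a\otimes\id)\,\psi^a(c\otimes q)=\theta(c)\otimes q,
\]
where $\theta(c)=l^a(c)$ in case (U) and $\theta(c)=l^a\Phi^a(c\otimes1)$ in
case (D). In both cases $\theta(\one)=l^a(\one)$. Adjoints of braid morphisms
send $\one$ to $\one$, so \eqref{children} gives
\[
l_+^a(\one)=l^a(\one)\otimes1,\qquad
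l_-^a(\one)=l^a(\one)\otimes\delta_s-\theta\bigl(\one\cdot s(\delta_s)\bigr)\otimes1 .
\]
By \eqref{split}, as $l$ varies, the elements $l_+^a(\one)$ form a basis of
$M\otimes1$, and the elements $l_-^a(\one)$ give a basis of
$MB_s/(M\otimes1)$.
\end{proof}

\subsection{Test elements in the source}
For a node $l$ of depth $i$, let $\bj(l)\in\{0,1\}^i$ record the cases met on
the way from the root to $l$, with $0$ for (U) and $1$ for (D). Order
$\{0,1\}^i$ lexicographically. For $\bj=(j_1,\dots,j_i)$ put
\[
u_\bj=\delta_{s_1}^{j_1}\otimes\cdots\otimes\delta_{s_i}^{j_i}\otimes1
\in B_{s_1}\cdots B_{s_i}.
\]

\begin{lem}\label{eval}
Let $l$ be a node.
\begin{enumerate}
\item The pair $(w(l),\bj(l))$ determines $l$.
\item We have $l(u_{\bj(l)})=\one$, and $l(u_\bj)=0$ for $\bj<\bj(l)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the depth. Both claims are clear for the root. Let $l$ have
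parent $g$, and let $s$ be the letter used to pass from $g$ to $l$.

(1) By \eqref{targets}, $w(g)$ is either $w(l)$ or $w(l)s$. It is the shorter
of the two if $\bj(l)$ ends in $0$, and the longer otherwise. So $w(g)$ and
$\bj(g)$ are determined, and hence so is $g$. Only one child of $g$ has the
given value of $w$.

(2) Let $\bj=(\bj',e)\le\bj(l)$, so that $\bj'\le\bj(g)$. We have
\[
(g\otimes\id)(u_\bj)=g(u_{\bj'})\,\delta_s^e\otimes1 .
\]
This is $0$ if $\bj'<\bj(g)$. Otherwise it is $\one\,\delta_s^e\otimes1$. In
case (U) we then have $e=0$ and $\bj=\bj(l)$, and $\psi$ sends this element to
$\one$. In case (D), $\psi$ sends it to $\partial_s(\delta_s^e)\one$. This is
$\one$ if $e=1$, when $\bj=\bj(l)$, and $0$ if $e=0$, when $\bj<\bj(l)$.
Finally, $\id\otimes m_s$ and braid morphisms send $\one$ to $\one$.
\end{proof}

\subsection{The rank}

\begin{lem}\label{rank}
If $V$ separates $\us$ and $\ur$, then the left $R$-module $\Hom(B_\us,B_\ur)$
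embeds in a vector space of dimension $|I|$ over the fraction field $Q$ of $R$.
\end{lem}

\begin{proof}
Let $Q_x$ be the $(Q,R)$-bimodule $Q$ with right action $a\cdot q=a\,x(q)$. The
bimodule morphism
\[
Q_x\otimes_{R^s}R\to Q_x\oplus Q_{xs},\qquad
a\otimes q\mapsto(a\,x(q),\ a\,xs(q))
\]
is an isomorphism, because on the basis $1\otimes1$, $1\otimes\delta_s$ its
determinant is $-x(\alpha_s)\ne0$. By \eqref{targets} and induction,
\begin{equation}\label{loc}
Q\otimes_RB_\us\cong\bigoplus_{l\in\LL_\us}Q_{w(l)},
\end{equation}
and likewise for $\ur$. The space $\Hom(Q_x,Q_y)$ is $Q$ if $x$ and $y$ act
identically on $R$, and is zero otherwise. So
$\Hom(Q\otimes_RB_\us,Q\otimes_RB_\ur)$ has dimension $|I|$. The map
$f\mapsto\id_Q\otimes f$ is injective, because $B_\ur$ is a free left
$R$-module.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $H=\Hom(B_\us,B_\ur)$. Using the basis of $B_\ur$ from Lemma~\ref{basis},
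define a left $R$-linear map $c:H\to R^I$ by
\[
c_{l,l'}(f)=\text{the coefficient of }l'^a(\one)\text{ in }f(u_{\bj(l)}).
\]
We compute $c_{l,l'}(g'^a\circ g)$ for $(l,l'),(g,g')\in I$, using
Lemma~\ref{eval}(2).
\begin{itemize}
\item If $\bj(l)<\bj(g)$, then $g(u_{\bj(l)})=0$, and the result is $0$.
\item If $\bj(l)=\bj(g)$, then $g'^ag(u_{\bj(l)})=g'^a(\one)$. The result is $1$
if $l'=g'$, and $0$ otherwise. Moreover $l'=g'$ gives $w(l)=w(g)$, and then
$l=g$ by Lemma~\ref{eval}(1).
\end{itemize}
List the pairs $(l,l')\in I$ so that $\bj(l)$ does not decrease. The matrix of
$c$ on the double leaves is then triangular with $1$ on the diagonal, so it is
invertible over $R$. Hence the double leaves are a basis of a submodule $D$,
and $H=D\oplus\ker c$.

By Lemma~\ref{rank}, $H$ is torsion free of rank at most $|I|$. Since $D$ has
rank $|I|$, we get $\ker c=0$.
\end{proof}

\begin{remark}\label{abe}
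The hypothesis of Theorem~\ref{main} is necessary. Without it, the space
$\Hom(Q\otimes_RB_\us,Q\otimes_RB_\ur)$ has dimension greater than $|I|$.
Clearing denominators shows that $H$ then has rank greater than $|I|$.

For such representations, Abe \cite{Ab} keeps only the morphisms that respect
the decomposition \eqref{loc} into parts indexed by $W$. The basic morphisms do
so; for $f_{sr}$ this is part of his definition. For this class of morphisms
the conclusion of Lemma~\ref{rank} holds with no hypothesis. So the same proof
gives the double leaves theorem in Abe's category.
\end{remark}

\section{Standard leaves}

The argument also gives the remaining basis of \cite{Li2}. Let $R_x$ be the
subbimodule $R$ of $Q_x$. If $(t_1,\dots,t_m)$ is the chosen expression of $x$,
define a morphism $\beta:M_x\to R_x$ by
\[
\beta(q_0\otimes\cdots\otimes q_m)=q_0\cdot t_1(q_1)\cdot t_1t_2(q_2)\cdots x(q_m).
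\]

\begin{prop}
Suppose that no element of $W(\us)$ other than $x$ acts on $V$ as $x$ does.
Then the morphisms $\beta\circ l$, with $l\in\LL_\us$ and $w(l)=x$, form a basis
of $\Hom(B_\us,R_x)$, both as a left and as a right $R$-module.
\end{prop}

\begin{proof}
Since $\beta(\one)=1$, Lemma~\ref{eval} shows that the matrix
$(\beta g(u_{\bj(l)}))$, indexed by the leaves $l,g$ with $w(l)=w(g)=x$, is
triangular with $1$ on the diagonal. So the $\beta\circ l$ are a left basis of
a direct summand. By \eqref{loc}, the torsion free module $\Hom(B_\us,R_x)$ has
rank at most their number, so the complement is zero. The right action is the
left action twisted by the automorphism $x$ of $R$.
\end{proof}

\end{document}
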